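\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Littlewood--Paley constants in high dimensions]{Sharp growth of Littlewood--Paley constants\\ and radial multipliers in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in(1,\infty)$ be different from $2$. We show that the Littlewood--Paley inequality on $L^p(\R^n)$, with cutoffs supported in annuli whose radii have ratio $A\geq4$, can be achieved with a constant independent of the dimension if and only if
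$$
A\gtrsim n^{\frac{2}{\pi}\arcsin|1-2/p|}.
$$
For fixed $A$ the best constant is exponential in $n$. The proof rests on dimension-free upper and lower bounds for the norm of an arbitrary radial Fourier multiplier, which match up to a bounded number of derivatives. These bounds also give the exact exponential growth rate in $n$ of every radial multiplier, and a dimension-free estimate for Bochner--Riesz means whose order exceeds the critical index by a constant.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Littlewood--Paley theory in high dimensions}

Let $n\geq1$ and $1<p<\infty$. Given a smooth function $\varphi$ supported in an annulus $\{\xi\in\R^n: 1\leq|\xi|\leq A\}$, consider the square function
\begin{align*}
S_\varphi f=\Big(\sum_{j\in\Z}|\varphi(2^{-j}D)f|^2\Big)^{1/2},
\end{align*}
where $\varphi(D)$ is the Fourier multiplier with symbol $\varphi$. For the usual choices of $\varphi$, the Littlewood--Paley inequality provides a constant $K$ such that
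\begin{align}\label{LP}
K^{-1}\|f\|_p\leq\|S_\varphi f\|_p\leq K\|f\|_p\quad\text{for all}\quad f\in L^p(\R^n).
\end{align}

Stein \cite{St83} proposed to find out how much of Euclidean harmonic analysis holds with constants independent of $n$. Here we study this question for \eqref{LP}. Can $\varphi$ be chosen so that $A$ and $K$ stay bounded as $n\to\infty$? More generally, for which functions $m$ do we have
\begin{align}\label{question}
\sup_{n\geq1}\|m(-\Delta)\|_{L^p(\R^n)\to L^p(\R^n)}<\infty\ ?
\end{align}

The known positive results come from semigroup theory and concern holomorphic symbols. Improving theorems of Stein \cite{St70} and Cowling \cite{Cow}, Carbonaro and Dragi\v{c}evi\'c \cite{CD17} proved \eqref{question} when $m$ is bounded and holomorphic in the sector $|\arg\lambda|<\arcsin|1-2/p|$ and has some regularity on its boundary. They point out that the multiplier theorems for merely smooth symbols have dimension-dependent constants. Junge, Mei and Parcet \cite{JMP} trace the dimension dependence of their H\"ormander--Mikhlin theorem to the Littlewood--Paley inequality, and they remove it by replacing compactly supported cutoffs with analytic ones. The questions above are implicit in these works, although they are not formulated there as conjectures.

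In the negative direction, the work of Epperson \cite{Epp} gives the exact norm of the heat semigroup at complex times, which can be exponential in $n$; see \cite{CD20}. Hence the angle in \cite{CD17} cannot be lowered for all symbols at once. This does not decide whether some compactly supported symbol satisfies \eqref{question}, and to our knowledge it was not known whether the constant in \eqref{LP} has to grow. Precise results on radial multipliers, such as \cite{SW} and \cite{HNS}, are stated for a fixed dimension. We shall show that \eqref{question} forces holomorphy, and we shall determine how $K$ depends on $n$ and $A$.

\subsection{Notation and main results}
From now on $p\in(1,\infty)\setminus\{2\}$, the dual exponent is $p'$, and
\begin{align*}
\sigma\eqdef\Big|1-\frac2p\Big|,\qquad \phi\eqdef\arcsin\sigma,\qquad \beta\eqdef\frac{\pi}{2\phi}>1.
\end{align*}
We write $L=-\Delta$, so that $m(L)$ is the multiplier on $\R^n$ with symbol $m(|\xi|^2)$. The norm of an operator $T$ on the complex space $L^p(\R^n)$ is denoted by $\|T\|_p$. The letters $c,C$ stand for positive absolute constants and $c_p,C_p$ for positive constants depending only on $p$. Their values may change between occurrences, but they never depend on $n$.

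All our estimates are expressed through the function
\begin{align}\label{Omega}
\Omega_n(s)\eqdef\int_0^{|s|}\theta_n(t)\,dt,\quad\text{where}\quad\theta_n(t)\eqdef\arcsin\frac{\sigma}{\sqrt{1+4t^2/n^2}}.
\end{align}
We begin with the imaginary powers of the Laplacian.

\begin{theorem}\label{thm:powers}
For every $n\geq1$ and $s\in\R$, we have
\begin{align}\label{powers}
c\,(1+|s|)^{-1/2}e^{\Omega_n(s)}\leq\|L^{is}\|_p\leq C_p(1+|s|)^{5/4}e^{\Omega_n(s)}.
\end{align}
\end{theorem}

When $|s|\leq n^{2/3}$ the weight $e^{\Omega_n(s)}$ is comparable to $e^{\phi|s|}$, which is the growth in \cite{CD17}. For fixed $n$ and $|s|\to\infty$ it is comparable to $|s|^{n|1/p-1/2|}$, which is the growth in \cite{SW}.

To treat a general symbol $m\in L^\infty(0,\infty)$, fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$ and $\sum_{k\in\Z}\chi(s-k)=1$. Put $M(u)\eqdef m(e^u)$ and define
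\begin{align*}
\alpha_k(m)\eqdef\|M_k\|_{L^\infty(\R)},\quad\text{where}\quad\widehat{M_k}=\chi(\cdot-k)\widehat{M}.
\end{align*}
Here $\widehat M(s)=\int M(u)e^{-isu}du$ in the sense of distributions. The decay of $\alpha_k(m)$ measures the smoothness of $m$, with one power of $|k|$ for each derivative.

\begin{theorem}\label{thm:mult}
For every $n\geq1$ and $m\in L^\infty(0,\infty)$, we have
\begin{align}\label{mult}
c\sup_{k\in\Z}\frac{e^{\Omega_n(k)}\alpha_k(m)}{(1+|k|)^{1/2}}\leq\|m(L)\|_p\leq C_p\sum_{k\in\Z}(1+|k|)^{5/4}e^{\Omega_n(k)}\alpha_k(m).
\end{align}
\end{theorem}

The powers of $1+|k|$ in \eqref{mult}, which we have not optimized, are invisible on the exponential scale. Let $\Sigma_\psi=\{\lambda\neq0:|\arg\lambda|<\psi\}$. Denote by $\psi(m)$ the supremum of all $\psi\in(0,\phi]$ for which $m$ agrees almost everywhere with a bounded holomorphic function on $\Sigma_\psi$, with $\psi(m)=0$ if there is no such $\psi$.

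\begin{corollary}\label{cor:rate}
Every nonzero $m\in L^\infty(0,\infty)$ satisfies
\begin{align}\label{rate}
\limsup_{n\to\infty}\frac1n\log\|m(L)\|_p=\frac12\int_{\psi(m)}^{\phi}\sqrt{\frac{\sin^2\phi}{\sin^2\tau}-1}\ d\tau.
\end{align}
Moreover, if $\|m(L)\|_p\leq K$ for all $n$, then $m$ extends to a holomorphic function on $\Sigma_\phi$ which is bounded by $K$.
\end{corollary}

The integral in \eqref{rate} diverges when $\psi(m)=0$. Thus the norms of a fixed compactly supported cutoff are not even bounded by an exponential function of $n$. The last assertion is a converse to the theorem of \cite{CD17}, up to regularity on the boundary of $\Sigma_\phi$. A similar necessity of holomorphy was proved for the Ornstein--Uhlenbeck operator by Hebisch, Mauceri and Meda \cite{HMM}.

We now return to \eqref{LP}, where the cutoff may depend on $n$ and need not be radial.

\begin{definition*}
Let $\Lambda(n,p,A)$ be the infimum of all $K$ for which \eqref{LP} holds with some smooth function $\varphi$ supported in $\{\xi\in\R^n:1\leq|\xi|\leq A\}$.
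\end{definition*}

\begin{theorem}\label{thm:LP}
For every $n\geq1$ and $A\geq4$, we have
\begin{align}\label{LPsharp}
c_p\exp\big(c_p\,nA^{-\beta}\big)\leq\Lambda(n,p,A)\leq C_p\exp\big(C_p\,nA^{-\beta}\big).
\end{align}
\end{theorem}

The first question above therefore has a negative answer for every $p\neq2$. More precisely, $\Lambda(n,p,A_n)$ stays bounded if and only if $\inf_n A_nn^{-2\phi/\pi}>0$. For instance, in $L^4$ the critical ratio of the radii is $n^{1/3}$.

Our last result is positive. Recall that the Bochner--Riesz multiplier $(1-L)_+^\delta$ is unbounded on $L^p(\R^n)$ when $0<\delta\leq n|1/p-1/2|-1/2$, see \cite{Herz}. Raising this index by a constant is enough to obtain a dimension-free bound.

\begin{corollary}\label{cor:BR}
If $n\geq1$ and $\delta\geq n\big|\frac1p-\frac12\big|+2$, then $\|(1-L)_+^\delta\|_p\leq C_p$.
\end{corollary}

\section{Proofs}
We use the bilinear pairing $\langle f,g\rangle=\int_{\R^n}fg\,dx$. The quantity $\|m(L)\|_p$ is at least $\|m\|_\infty$. It does not change if $p$ is replaced by $p'$, if $m$ is replaced by $\overline m$, or if $m$ is dilated. In the proofs of Theorems \ref{thm:powers} and \ref{thm:mult} and of Corollary \ref{cor:rate} we may therefore assume that $p>2$.

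\subsection{Proof of Theorem~\ref{thm:powers}}
We first list the results that we quote. Let $P_t=e^{-tL}$ and $Q_t=tLP_t$, and put $g_k(f)^2=\int_0^\infty|(tL)^kP_tf|^2\frac{dt}{t}$. Stein \cite{St70} proved that, for $1<q<\infty$,
\begin{align}\label{stein}
\Big\|\sup_{t>0}|P_tf|\Big\|_q+\|g_1(f)\|_q+\|g_2(f)\|_q\leq C_q\|f\|_q.
\end{align}
Since $t\partial_tQ_t=Q_t-(tL)^2P_t$, the one-dimensional Sobolev inequality in the variable $\log t$ gives the pointwise bound
\begin{align}\label{discrete}
\sup_{t>0}\sum_{j\in\Z}|Q_{4^{-j}t}f|^2\leq C\big(g_1(f)^2+g_2(f)^2\big).
\end{align}
In particular $\sup_t|Q_tf|$ is controlled by $g_1(f)+g_2(f)$, and so for $p>2$,
\begin{align}\label{besov}
\int_0^\infty\|Q_tf\|_p^p\,\frac{dt}{t}\leq\int_{\R^n}\sup_{t>0}|Q_tf|^{p-2}g_1(f)^2\,dx\leq C_p\|f\|_p^p.
\end{align}
By \cite[Proposition~11]{CD17}, we have
\begin{align}\label{CD}
\|L^{is}\|_p\leq C_p(1+|s|)^{1/2}e^{\phi|s|}.
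\end{align}
Finally, let $Z$ be a random vector with the standard Gaussian distribution $\gamma_n$, and for a polynomial $F$ and $w\in\mathbb C$ let $T_wF(x)=\E F(wx+\sqrt{1-w^2}Z)$. The theorem of Weissler \cite{Wei} and Epperson \cite{Epp} says that
\begin{align}\label{epp}
\|T_wF\|_{L^p(\gamma_n)}\leq\|F\|_{L^p(\gamma_n)}\quad\text{whenever}\quad\sigma|1-w^2|\leq1-|w|^2.
\end{align}
We also record two elementary consequences of \eqref{Omega}. For $t>0$,
\begin{align}\label{theta}
\phi-C_p\frac{t^2}{n^2}\leq\theta_n(t)\leq\min\Big\{\phi,\ \arctan\frac{\sigma n}{2t}\Big\}.
\end{align}

Both inequalities in \eqref{powers} come from one pair of complex Gaussians. Write $N=n/2$. If $\Re a>0$ and $\Re b>0$, then the functions $f(x)=e^{-a|x|^2}$ and $g(x)=e^{-b|x|^2}$ satisfy, by Plancherel's theorem and polar coordinates,
\begin{align}\label{gauss}
\langle m(L)f,g\rangle=\Big(\frac{\pi}{a+b}\Big)^{N}\frac{\omega^{-N}}{\Gamma(N)}\int_0^\infty m(\lambda)\lambda^{N-1}e^{-\lambda/\omega}d\lambda,\quad\text{where}\quad\omega\eqdef\frac{4ab}{a+b}.
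\end{align}
Here $\Re\omega>0$ and all powers are principal. In particular,
\begin{align}\label{H}
H(s)\eqdef\langle L^{is}f,g\rangle=\Big(\frac{\pi}{a+b}\Big)^N\frac{\Gamma(N+is)}{\Gamma(N)}\,\omega^{is}.
\end{align}

\begin{lemma}\label{lem:gauss}
For every $s\geq0$ one can choose $a$ and $b$ so that
\begin{align*}
|H(s)|\geq c\,(1+s)^{-1/2}e^{\Omega_n(s)}\|f\|_p\|g\|_{p'}.
\end{align*}
\end{lemma}
\begin{proof}
Put $y=s/N$ and $\theta=\theta_n(s)$. Define $t_+\geq t_->0$ by
\begin{align*}
t_+-t_-=y\quad\text{and}\quad t_+t_-=\frac1{pp'}=\frac{1-\sigma^2}{4},
\end{align*}
and let $\Theta(t)=\arctan(pt)-\arctan(p't)$. Then
\begin{align*}
\tan\Theta(t_\pm)=\frac{\sigma}{t_++t_-}=\frac{\sigma}{\sqrt{1+y^2-\sigma^2}},
\end{align*}
so $\Theta(t_\pm)=\theta$. It follows that the derivative of $N\int_{t_-}^{t_+}\Theta(t)dt$ with respect to $s$ is $\theta_n(s)$. This expression vanishes at $s=0$, and hence it equals $\Omega_n(s)$. Now set
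\begin{align*}
u_\pm=\frac1p-it_\pm,\quad v_\pm=\frac1{p'}+it_\pm,\quad\mu=\frac{|u_-|}{|u_+|},\quad\nu=\frac{|v_+|}{|v_-|},\quad a=\mu u_+,\quad b=\nu v_-.
\end{align*}
We have $\frac1p\log\mu+\frac1{p'}\log\nu=-\int_{t_-}^{t_+}t\,\Theta'(t)dt$, so integration by parts gives
\begin{align}\label{munu}
\big(\mu^{1/p}\nu^{1/p'}\big)^N=e^{\Omega_n(s)-s\theta}.
\end{align}
Since $\Re a=\mu/p$ and $\Re b=\nu/p'$, we deduce that
\begin{align}\label{norms}
\|f\|_p\|g\|_{p'}=\Big(\frac\pi\mu\Big)^{N/p}\Big(\frac\pi\nu\Big)^{N/p'}=\pi^Ne^{s\theta-\Omega_n(s)}.
\end{align}

The numbers $a/u_-$ and $b/v_+$ have modulus one. They also have the same argument, because $\arg(u_+v_+)=\arg(u_-v_-)=-\theta$. Denoting their common value by $\zeta$, we get
\begin{align}\label{zeta}
a=\zeta u_-,\qquad b=\zeta v_+,\qquad a+b=\zeta(1+iy),\qquad\omega=\frac{4\nu u_-v_-}{1+iy}.
\end{align}
Thus $\arg\omega=-\theta-\arctan y$. Stirling's formula, which holds up to absolute constants in the half-plane $\Re z\geq1/2$, shows that
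\begin{align*}
\frac{|\Gamma(N+is)|}{\Gamma(N)}\geq c\,|1+iy|^{N-1/2}e^{-s\arctan y}.
\end{align*}
Therefore \eqref{H} gives $|H(s)|\geq c\,\pi^N|1+iy|^{-1/2}e^{s\theta}$. The lemma follows from \eqref{norms}, since $y\leq2s$.
\end{proof}

This proves the first inequality in \eqref{powers}. For the second, we use the same Gaussians to convert the heat semigroup into the operator $T_w$. The resulting estimate is the known value of the norm \cite{Epp,CD20}, and we derive it in the form that we need.

\begin{lemma}\label{lem:heat}
If $s>0$ and $z\neq0$ satisfies $|\arg z|=\frac\pi2-\theta_n(s)$, then
\begin{align*}
\|e^{-zL}\|_p\leq e^{\Omega_n(s)-s\theta_n(s)}.
\end{align*}
\end{lemma}
\begin{proof}
Keep the notation of the previous proof and let $\kappa=iav_+/y=i\nu u_-v_-/y$. Then $\arg\kappa=\frac\pi2-\theta$. By dilation and conjugation it is enough to treat $z=1/(4\kappa)$, in which case $e^{-zL}$ is convolution with $(\kappa/\pi)^Ne^{-\kappa|x|^2}$. From $v_+-iy=v_-$ and \eqref{zeta} we obtain
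\begin{align*}
a+\kappa=\frac{iav_-}{y},\qquad r\eqdef\frac{\kappa}{a+\kappa}=\frac{v_+}{v_-},\qquad ar=\nu u_-.
\end{align*}
Let $w=r\sqrt{\mu/\nu}$, so that $w^2=u_-v_+/(u_+v_-)$. Using $t_+t_-=1/(pp')$, one computes
\begin{align*}
u_+v_--u_-v_+=-iy,\qquad|u_+v_-|=\frac{t_-}{p}+\frac{t_+}{p'},\qquad|u_-v_+|=\frac{t_+}{p}+\frac{t_-}{p'}.
\end{align*}
Consequently,
\begin{align}\label{w}
1-w^2=\frac{-iy}{u_+v_-}=\frac{\mu}{a+\kappa}\quad\text{and}\quad1-|w|^2=\frac{\sigma y}{|u_+v_-|}=\sigma|1-w^2|.
\end{align}
For a polynomial $F$, let $h(x)=F(\sqrt{2\mu}\,x)e^{-a|x|^2}$. Completing the square and using the first identity in \eqref{w}, we find
\begin{align*}
e^{-zL}h(x)=r^Ne^{-\nu u_-|x|^2}\,(T_wF)(\sqrt{2\nu}\,x).
\end{align*}
Hence $\|h\|_p=(\pi/\mu)^{N/p}\|F\|_{L^p(\gamma_n)}$ and $\|e^{-zL}h\|_p=\nu^N(\pi/\nu)^{N/p}\|T_wF\|_{L^p(\gamma_n)}$. The second identity in \eqref{w} allows us to apply \eqref{epp}, which gives
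$$\|e^{-zL}h\|_p\leq\big(\mu^{1/p}\nu^{1/p'}\big)^N\|h\|_p.$$
Such functions $h$ are dense in $L^p(\R^n)$, so \eqref{munu} concludes the proof.
\end{proof}

Next we pass from a single time to all times, at the cost of the logarithm of a crude bound. Estimates of this type, with constants depending on $n$, are due to Carbery \cite{Car} and Seeger \cite{See}.

\begin{lemma}\label{lem:square}
Let $p>2$, $|z|=1$, $\Re z>0$ and $0<\varepsilon\leq1$. Put $R=n16^n(\Re z)^{-n-1}$ and $\ell=\log(R/\varepsilon)$. Then every measurable family $(f_t)_{t>0}$ in $L^p(\R^n)$ satisfies
\begin{align*}
\Big\|\Big(\int_0^\infty|P_{\varepsilon t}e^{-tzL}f_t|^2\frac{dt}t\Big)^{1/2}\Big\|_p&\leq C_p\Big\|\Big(\int_0^\infty|f_t|^2\frac{dt}t\Big)^{1/2}\Big\|_p\\
&\qquad+C_p\sqrt\ell\,\|e^{-zL}\|_p\Big(\int_0^\infty\|f_t\|_p^p\frac{dt}t\Big)^{1/p}.
\end{align*}
\end{lemma}
\begin{proof}
Let $q=(p/2)'$ and fix $h\geq0$ with $\|h\|_q=1$. The weights $V_t=\sup_{\tau>t}P_\tau h$ are positive and nonincreasing in $t$, and $\|V_0\|_q\leq C_p$ by \eqref{stein}. A comparison of Gaussian kernels shows that, for all $\eta>0$,
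\begin{align*}
P_\tau h(x)\leq(1+\eta)^{n/2}e^{|x-x'|^2/(4\eta\tau)}P_{(1+\eta)\tau}h(x').
\end{align*}
Choosing $\eta=|x-x'|/\sqrt{2n\tau}$, we see that $\log V_t$ is Lipschitz with constant $\sqrt{n/(2t)}$.

Let $U=V_{Rt}^{1/2}$. The modulus of the kernel of $e^{-tzL}$ is $(\Re z)^{-n/2}$ times the density of $\sqrt{2t/\Re z}\,Z$. Therefore $|Ue^{-tzL}f_t-e^{-tzL}(Uf_t)|$ is dominated by the convolution of $|Uf_t|$ with a kernel whose integral is at most
\begin{align*}
(\Re z)^{-n/2}\,\E\big(e^{\gamma|Z|}-1\big),\quad\text{where}\quad\gamma=\sqrt{\frac{n}{R\Re z}}=4^{-n}(\Re z)^{n/2}.
\end{align*}
This integral is at most $1$, because $\E(e^{\gamma|Z|}-1)\leq\gamma\,\E e^{|Z|}\leq4^n\gamma$. Since $e^{-tzL}$ is a contraction on $L^2$, the functions $F_t=e^{-tzL}f_t$ satisfy
\begin{align}\label{weighted}
\int_{\R^n}|F_t|^2V_{Rt}\,dx\leq4\int_{\R^n}|f_t|^2V_0\,dx.
\end{align}

Let $E_t=V_{\varepsilon t}\mathbf 1_{\{V_{\varepsilon t}>2V_{Rt}\}}$. Then $V_{\varepsilon t}\leq2V_{Rt}+E_t$ and $E_t^q\leq2(V_{\varepsilon t}^q-V_{Rt}^q)$. The second bound telescopes to $\int_0^\infty E_t^q\frac{dt}{t}\leq2\ell\,V_0^q$. Using $|P_{\varepsilon t}F_t|^2\leq P_{\varepsilon t}|F_t|^2$, then \eqref{weighted} and H\"older's inequality, we get
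\begin{align*}
\int_0^\infty\!\!\int_{\R^n}|P_{\varepsilon t}F_t|^2h\,dx\frac{dt}t&\leq\int_0^\infty\!\!\int_{\R^n}|F_t|^2(2V_{Rt}+E_t)\,dx\frac{dt}t\\
&\leq\|V_0\|_q\bigg[8\Big\|\int_0^\infty|f_t|^2\frac{dt}t\Big\|_{p/2}+(2\ell)^{1/q}\Big(\int_0^\infty\|F_t\|_p^p\frac{dt}t\Big)^{2/p}\bigg].
\end{align*}
It remains to note that $\ell\geq1$ and $\|F_t\|_p\leq\|e^{-zL}\|_p\|f_t\|_p$, and to take the supremum over $h$.
\end{proof}

We can now prove the second inequality in \eqref{powers}, for which we may assume $s\geq0$. If $s\leq n^{2/3}$, then $\Omega_n(s)\geq\phi s-C_p$ by \eqref{theta}, and \eqref{CD} is all that is needed.

Suppose that $s>n^{2/3}$. Put $\theta=\theta_n(s)$, $z=e^{-i(\pi/2-\theta)}$, $\varepsilon=1/s$ and $z_1=z+3\varepsilon$. For $\lambda>0$,
\begin{align*}
\lambda^{is}=\frac{z_1^{2-is}}{\Gamma(2-is)}\int_0^\infty t^{-is}(t\lambda)^2e^{-tz_1\lambda}\frac{dt}t.
\end{align*}
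We have $|z_1|\leq4$, $\arg z_1\leq\arg z+3\varepsilon$ and $|\Gamma(2-is)|\geq cs^{3/2}e^{-\pi s/2}$. The factor in front of the integral thus has modulus at most $Cs^{-3/2}e^{s\theta}$. Moreover, $(tL)^2e^{-tz_1L}=s^2Q_{\varepsilon t}P_{\varepsilon t}e^{-tzL}Q_{\varepsilon t}$. For Schwartz functions $f$ and $g$, it follows that
\begin{align*}
|\langle L^{is}f,g\rangle|&\leq Cs^{1/2}e^{s\theta}\Big\|\Big(\int_0^\infty|P_{\varepsilon t}e^{-tzL}Q_{\varepsilon t}f|^2\frac{dt}t\Big)^{1/2}\Big\|_p\|g_1(g)\|_{p'}\\
&\leq C_p\,s^{1/2}\sqrt\ell\,e^{\Omega_n(s)}\|f\|_p\|g\|_{p'}.
\end{align*}
The last step uses Lemmas \ref{lem:heat} and \ref{lem:square}, the estimates \eqref{stein} and \eqref{besov}, and the inequality $\Omega_n(s)\geq s\theta$. Since $\Re z=\sigma/\sqrt{1+4s^2/n^2}$, we have $\ell\leq C_p(n+s)\leq C_ps^{3/2}$, and \eqref{powers} is proved. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:mult}}
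The upper bound is a subordination to imaginary powers, in the spirit of \cite{Cow,Meda}. We need the following consequence of Cowling's theorem \cite{Cow}: if $B$ is bounded and holomorphic in the right half-plane, then $\|B(L)\|_p\leq C_p\sup|B|$.

Assume that the series in \eqref{mult} converges. Then $\sum_kM_k$ converges uniformly, and its sum equals $M$ almost everywhere. The function $B_k(u)=e^{-iku}M_k(u)$ is bounded and has spectrum in $[-1,1]$. Hence it is entire, and
\begin{align}\label{type}
|B_k(u+iv)|\leq e^{|v|}\alpha_k(m)\quad\text{for all}\quad u,v\in\R.
\end{align}
Thus $\|B_k(\log L)\|_p\leq C_p\alpha_k(m)$. Since $m(L)=\sum_kL^{ik}B_k(\log L)$, the upper bound follows from Theorem \ref{thm:powers}.

For the lower bound, we express $M_k$ through a measure of controlled total variation and integrate the dilates of $m(L)$ against it. This averaging device is classical; for its use with the rotations of Gauss space, see \cite{EI}. As $\alpha_{-k}(m)=\alpha_k(\overline m)$, we may assume that $k\geq0$. Let $f,g$ be the Gaussians given by Lemma \ref{lem:gauss} for $s=k$, and put $J(u)=\langle m(e^uL)f,g\rangle$. Dilation invariance gives
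\begin{align}\label{J}
\|J\|_\infty\leq\|m(L)\|_p\|f\|_p\|g\|_{p'}.
\end{align}
By \eqref{gauss}, we have $J(u)=\int M(u+v)h(v)dv$ for a function $h\in L^1(\R)$ which satisfies $\int h(v)e^{isv}dv=H(s)$. By \eqref{H}, the function $H$ is smooth and has no zeros. So there is a Schwartz function $h_k$ with $\int h_k(v)e^{isv}dv=\chi(s-k)/H(s)$, and
\begin{align}\label{Mk}
M_k(u)=\int_\R J(u+v)h_k(v)\,dv.
\end{align}

We claim that $\|h_k\|_1\leq C/|H(k)|$. Since $N\geq1/2$, formula \eqref{H} gives
\begin{align*}
|\Re(\log H)'(k)|\leq|\arg\omega|+\sum_{j\geq0}\frac{k}{(N+j)^2+k^2}\leq\pi,\qquad|(\log H)''|\leq\sum_{j\geq0}\frac1{(N+j)^2}\leq\frac{\pi^2}2.
\end{align*}
Therefore, with $v_0=\Im(\log H)'(k)$, the function $\chi(s-k)e^{iv_0(s-k)}H(k)/H(s)$ and its first two derivatives are bounded by an absolute constant. It is supported in an interval of length $2$, so its Fourier transform has bounded $L^1$ norm. The factor $e^{iv_0s}$ only translates the Fourier transform, and the claim follows. Combining it with \eqref{J}, \eqref{Mk} and Lemma \ref{lem:gauss}, we conclude that
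$$\alpha_k(m)\leq C(1+k)^{1/2}e^{-\Omega_n(k)}\|m(L)\|_p,$$
which is the lower bound in \eqref{mult}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:rate}}
For $0<\tau\leq\phi$ let $s_\tau=\frac12\sqrt{\sigma^2/\sin^2\tau-1}$, and put $I(\psi)=\int_\psi^\phi s_\tau\,d\tau$. For $s\geq0$, the inequality $\theta_n(s)>\tau$ is equivalent to $s<ns_\tau$. Hence, for $0<\psi<\phi$,
\begin{align}\label{legendre}
\max_{s\geq0}\big(\Omega_n(s)-\psi s\big)=\int_0^\infty(\theta_n(s)-\psi)_+\,ds=nI(\psi),
\end{align}
and the maximum is attained at $s=ns_\psi$.

Let $0<\psi<\psi_1<\psi(m)$. Then $M$ is bounded and holomorphic in a strip wider than $\{|\Im u|\leq\psi_1\}$. Shifting the line of integration in the convolution that defines $M_k$ shows that $\alpha_k(m)=O(e^{-\psi_1|k|})$. By \eqref{mult} and \eqref{legendre}, we get $\|m(L)\|_p=O(e^{nI(\psi)})$ as $n\to\infty$. Letting $\psi\uparrow\psi(m)$ proves that the left side of \eqref{rate} is at most $I(\psi(m))$. If $\psi(m)=0$ this bound is trivial, because $I(0)=\infty$.

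The reverse inequality is clear if $\psi(m)=\phi$, since $\|m(L)\|_p\geq\|m\|_\infty>0$. Otherwise, let $\psi(m)<\psi<\phi$. If we had $\alpha_k(m)=O(e^{-\psi|k|})$, then by \eqref{type} the series $\sum_kM_k$ would converge uniformly on every strip $\{|\Im u|\leq\psi_1\}$ with $\psi_1<\psi$. This contradicts the definition of $\psi(m)$. Thus $\alpha_k(m)\geq e^{-\psi|k|}$ for infinitely many $k$. For such $k$, choose $n=\lceil|k|/s_\psi\rceil$. Then \eqref{mult} and \eqref{legendre} give $\log\|m(L)\|_p\geq nI(\psi)-O(\log n)$. Letting $\psi\downarrow\psi(m)$ proves \eqref{rate}.

Suppose now that $\|m(L)\|_p\leq K$ for all $n$. By \eqref{rate} we have $\psi(m)=\phi$, so $m$ is holomorphic in $\Sigma_\phi$ and bounded on smaller sectors. In \eqref{gauss} take $a=r(\frac1p-it)$ and $b=r(\frac1{p'}+it)$, where $r>0$ and $t\in\R$. Then $a+b=r$, $\|f\|_p\|g\|_{p'}=(\pi/r)^N$ and $\arg\omega=-\Theta(t)$. The function $\Theta$ is odd and attains the value $\phi$. So for a given $\lambda\in\Sigma_\phi$ we can choose $r$ and $t$ so that $\omega=\lambda/N$. Rotating the ray of integration in \eqref{gauss}, we obtain
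\begin{align*}
\big|\E\,m(\lambda G_N/N)\big|\leq K,
\end{align*}
where $G_N$ has the gamma distribution with shape $N$ and scale $1$. Since $G_N/N\to1$ in probability, it follows that $|m(\lambda)|\leq K$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:LP}}
Throughout this proof we write $x=nA^{-\beta}$. The lower bound rests on a quantitative form of quasianalyticity.

\begin{lemma}\label{lem:decay}
Let $d\geq0$ and let $m\geq0$ be bounded. If $M$ vanishes on $(d,\infty)$, then
\begin{align*}
\int_{-1}^0M(u)\,du\leq C_p\|m(L)\|_p\exp\big(-c_p\,ne^{-\beta d}\big).
\end{align*}
If $M$ vanishes on $(-\infty,-d)$, then the same bound holds for $\int_0^1M(u)du$.
\end{lemma}
\begin{proof}
We may assume that $\|m(L)\|_p=1$. We shall only use that $0\leq M\leq1$ and that $\alpha_k(m)\leq C(1+|k|)^{1/2}e^{-\Omega_n(k)}$. Both properties survive the reflection $u\mapsto-u$, so it suffices to prove the first assertion. Consider the entire function
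\begin{align*}
\Phi(s)=\int_\R M(u)e^{-u^2}e^{-isu}du.
\end{align*}
For real $s$ we have $\Phi(s)=\sum_k\int B_k(u)e^{-u^2}e^{i(k-s)u}du$. Moving each line of integration by $\pm2i$ and using \eqref{type}, we get
\begin{align*}
|\Phi(s)|\leq C\sum_{k\in\Z}\alpha_k(m)e^{-2|k-s|}\leq C|s+i|^{1/2}e^{-\Omega_n(s)},
\end{align*}
because $\Omega_n$ is Lipschitz with constant $\pi/2<2$. By the assumption on the support of $M$, the function $e^{ids}\Phi(s)$ is bounded in the upper half-plane. The logarithm of its modulus is therefore at most the Poisson integral of its boundary values. At the point $iy$, where $y>0$, this reads
\begin{align*}
\log\Phi(iy)-dy\leq C+\frac12\log(1+y)-\frac2\pi\int_0^\infty\theta_n(t)\arctan\frac yt\,dt.
\end{align*}
If $1\leq y\leq n$, then \eqref{theta} shows that the last integral is at least
\begin{align*}
\int_y^n\Big(\frac{\phi y}{t}-C_p\frac{yt}{n^2}-C\frac{y^3}{t^3}\Big)dt\geq\phi y\log\frac ny-C_py.
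\end{align*}
Since $M\geq0$, there is a constant $D_p\geq1$ such that, for these $y$,
\begin{align*}
\int_{-1}^0M(u)\,du\leq e^{1+y}\Phi(iy)\leq C\Big(\frac{D_p\,ye^{\beta d}}{n}\Big)^{y/\beta}.
\end{align*}
Take $y=ne^{-\beta d}/(eD_p)$. If $y\geq1$, the right side equals $Ce^{-y/\beta}$. If $y<1$, the assertion follows from $M\leq1$.
\end{proof}

Suppose that $\varphi$ satisfies \eqref{LP}. As $K\geq1$, we may assume that $x\geq1$. Fix $\xi\neq0$ and a nonzero $h$ with $\widehat h\in C_c^\infty$. Testing \eqref{LP} on the functions $v\mapsto e^{i\xi\cdot v}h(\varepsilon v)$ and letting $\varepsilon\to0$ gives
\begin{align}\label{nondeg}
\sum_{j\in\Z}|\varphi(2^{-j}\xi)|^2\geq K^{-2}.
\end{align}
The multipliers $\varphi$ and $\overline\varphi$ have norm at most $K$ on $L^p$. Let $m(|\xi|^2)$ be the average of $|\varphi|^2$ over the orthogonal group. Then $m\geq0$ and $\|m(L)\|_p\leq K^2$. Moreover, $M$ is supported in $[0,2\log A]$, and $\int M\geq K^{-2}$ by \eqref{nondeg}. Cover each half of this interval by the unit intervals lying at distances $d=0,1,\ldots,\lfloor\log A\rfloor$ from the corresponding endpoint. Lemma \ref{lem:decay}, applied to translates of $M$, yields
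\begin{align*}
K^{-2}\leq C_pK^2\sum_{j\geq0}\exp\big(-c_pxe^{\beta j}\big)\leq C_pK^2e^{-c_px}.
\end{align*}
This is the first inequality in \eqref{LPsharp}.

We turn to the second inequality. Since $\Lambda(n,p,A)$ is nonincreasing in $A$, we may assume that $A\leq\max\{4,n^{1/\beta}\}$, so that $x\geq4^{-\beta}$. The cutoff will be built by repeated convolution, as in Ingham's construction \cite{Ing}. Let $Y$ and $G$ be independent random variables. The variable $Y$ has density $n(1-y)^{n-1}$ on $(0,1)$. The variable $G$ is a sum of $2n+4$ independent exponential variables, of which $2n$ have mean $1/n$ and four have mean $1$. Then $X=Y^{1/\beta}e^{-G}$ takes values in $(0,1)$, and
\begin{align*}
\E X^{is}=(1+is)^{-4}\Big(1+\frac{is}n\Big)^{-2n}\prod_{j=1}^n\Big(1+\frac{is}{\beta j}\Big)^{-1}.
\end{align*}
Write $|\E X^{is}|=(1+s^2)^{-2}e^{-\Psi(s)}$. For $s>0$ we have
\begin{align*}
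\Psi'(s)=\frac{2ns}{n^2+s^2}+\sum_{j=1}^n\frac{s}{\beta^2j^2+s^2}.
\end{align*}
The first term is at least $\min\{s/n,n/s\}$. The sum is nonnegative, and comparison with $\int_0^\infty\frac{s\,dt}{\beta^2t^2+s^2}=\phi$ shows that it is at least $\phi-\min\{2,1/s\}-s/n$. Considering the cases $s\leq n$ and $s>n$ and using \eqref{theta}, we find that $\Psi'(s)\geq\theta_n(s)-\min\{2,1/s\}$. Hence $|\E X^{is}|\leq C(1+|s|)^{-3}e^{-\Omega_n(s)}$, and Theorem \ref{thm:powers} gives
\begin{align*}
\int_\R|\E X^{is}|\,\|L^{is}\|_p\,ds\leq C_p.
\end{align*}

Let $\rho(\lambda)=\frac1{2\pi}\int\E X^{-is}\lambda^{is}ds$ be the density of $X$ with respect to $d\lambda/\lambda$. It vanishes for $\lambda\geq1$. By the Marcinkiewicz--Zygmund theorem, $L^{is}$ has the same norm on $L^p(\ell^2)$ as on $L^p$. Minkowski's inequality therefore shows that, for any $t_j>0$ and either choice of sign,
\begin{align}\label{Rbound}
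\Big\|\Big(\sum_j\big|\rho\big((t_jL)^{\pm1}\big)f_j\big|^2\Big)^{1/2}\Big\|_p\leq C_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\end{align}

Put $A_1=A/\sqrt5$ and $W(\lambda)=\lambda e^{-\lambda}$, so that $W(tL)=Q_t$. Fix a smooth function $\eta\geq0$ supported in $[1,5]$ with $\sum_j\eta(4^jt)=1$ for $t>0$. Define
\begin{align*}
F(\lambda)\eqdef W(\lambda)^2\rho\Big(\frac\lambda{A_1}\Big)\rho\Big(\frac1{A_1\lambda}\Big)\quad\text{and}\quad\varphi_0(\lambda)\eqdef\frac1{W(\lambda)}\int_1^5\eta(t)F(t\lambda)\frac{dt}t.
\end{align*}
The function $\varphi_0$ is smooth and supported in $[1/(5A_1),A_1]$. Thus $\varphi(\xi)=\varphi_0(|\xi|^2)$ is supported in an annulus whose radii have ratio $A$. A dilation moves this annulus to $\{1\leq|\xi|\leq A\}$ without changing the constant in \eqref{LP}.

We have $W(t\lambda)^2/W(\lambda)=\frac{t^2}{2t-1}W((2t-1)\lambda)$. So two applications of \eqref{Rbound}, followed by \eqref{discrete} and \eqref{stein}, give $\|S_\varphi f\|_p\leq C_p\|f\|_p$. On the other hand,
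\begin{align*}
\sum_{j\in\Z}\varphi_0(4^{-j}\lambda)W(4^{-j}\lambda)=I_0\eqdef\int_0^\infty F(t)\frac{dt}t\quad\text{for all}\quad\lambda>0.
\end{align*}
The Cauchy--Schwarz inequality, together with \eqref{discrete} and \eqref{stein} in $L^{p'}$, now gives $I_0|\langle f,g\rangle|\leq C_p\|S_\varphi f\|_p\|g\|_{p'}$. It remains to check that $I_0\geq c_pe^{-C_px}$.

Restricting the integral to $[1,1.1]$, we see that it suffices to prove the bound $\rho(\tau)\geq c_pe^{-C_px}$ for $1/(1.1A_1)\leq\tau\leq1.1/A_1$. Let $\tau_0=\max\{e^{-12},1.4/A_1\}$, which is less than $0.8$. Conditioning on $G$, we get
\begin{align*}
\rho(\tau)\geq\beta n\tau^\beta\big(1-(\tau/\tau_0)^\beta\big)^{n}\,\mathbb P\big(e^{-G}\geq\tau_0\big).
\end{align*}
Here $n\tau^\beta\geq c_px\geq c_p$. Also $(\tau/\tau_0)^\beta\leq\min\{0.8,C_pA^{-\beta}\}$, so the middle factor is at least $e^{-C_px}$. If $\tau_0=e^{-12}$, the probability is at least $1/2$ because $\E G=6$. Otherwise $A$ is bounded by an absolute constant, and so $n\leq C_px$. In that case, requiring each summand of $G$ to be at most $1/30$ of its mean gives
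$$\mathbb P(e^{-G}\geq\tau_0)\geq\mathbb P(G\leq0.2)\geq(1-e^{-1/30})^{2n+4}\geq e^{-C_px}.$$
This completes the proof of \eqref{LPsharp}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:BR}}
Let $m(\lambda)=(1-\lambda)_+^\delta$. The beta integral shows that, away from the origin, $\widehat M$ is a function with
\begin{align*}
|\widehat M(s)|=\frac{e^{-\Psi(s)}}{|s|},\quad\text{where}\quad e^{-\Psi(s)}=\Big|\frac{\Gamma(1+is)\Gamma(1+\delta)}{\Gamma(1+\delta+is)}\Big|\leq1.
\end{align*}
For $s>0$, we have
\begin{align}\label{BRpsi}
\Psi'(s)=\sum_{j\geq1}\frac{s}{j^2+s^2}-\sum_{j\geq1}\frac{s}{(j+\delta)^2+s^2}\geq\arctan\frac\delta s-\frac1{2s},
\end{align}
since the first sum equals $\frac\pi2\coth(\pi s)-\frac1{2s}$ and the second is at most $\arctan(s/\delta)$. Let $\gamma(s)=\arctan(\delta/s)-\theta_n(s)$ and $\varepsilon=\frac12(\frac\pi2-\phi)$. By \eqref{theta} and the assumption $\delta-2\geq\sigma n/2$,
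\begin{align*}
\gamma(s)\geq\varepsilon\quad\text{for}\quad s\leq\varepsilon\delta\qquad\text{and}\qquad\gamma(s)\geq\frac{2s}{s^2+\delta^2}\quad\text{for all}\quad s>0.
\end{align*}
Thus $\exp(-\int_0^s\gamma)$ is at most $e^{-\varepsilon s}$ when $s\leq\varepsilon\delta$, and at most $2\delta^2e^{-\varepsilon^2\delta}s^{-2}$ when $s>\varepsilon\delta$. In both cases it is at most $C_ps^{-2}$. Together with \eqref{BRpsi}, this gives $e^{\Omega_n(s)}|\widehat M(s)|\leq C_p|s|^{-5/2}$ for $|s|\geq1$. Consequently,
\begin{align*}
e^{\Omega_n(k)}\alpha_k(m)\leq C_p(1+|k|)^{-5/2}
\end{align*}
for $|k|\geq2$. The same bound holds for $|k|\leq1$, because $\alpha_k(m)\leq C\|m\|_\infty$. The series in \eqref{mult} is therefore bounded by $C_p$. \hfill$\Box$

\end{document}
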